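\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{obs}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Weighted a priori estimates for elliptic equations\\
without the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cejas and Dur\'an \cite{CD} on
Sobolev estimates with $A_p$ weights for general elliptic boundary value
problems. We deduce it from the unweighted theorem of Agmon, Douglis and
Nirenberg by commuting the solution operator $n$ times with a coordinate
function.

Neither the Green function nor a decomposition of the domain is used.
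The argument also requires less smoothness of the coefficients and of
the boundary.
\end{abstract}

\section{Introduction}

The purpose of this note is to show that weighted a priori estimates for
elliptic problems follow quickly from the unweighted ones. Let
$\Omega\subset\R^n$, $n\ge2$, be a bounded domain and let $u$ solve
$$
\left\{
\begin{aligned}
\cL u&=f &&\mbox{in }\Omega,\\
\cB_ju&=0 &&\mbox{on }\partial\Omega,\quad 1\le j\le m,
\end{aligned}
\right.
$$
a well-posed elliptic problem of order $2m$. The theory of Agmon, Douglis
and Nirenberg \cite{ADN} gives
\begin{equation}
\label{unweighted}
\|u\|_{W^{2m,p}(\Omega)}\le C\|f\|_{L^p(\Omega)},\qquad 1<p<\infty .
\end{equation}

Given a weight $w$ on $\R^n$, we write $w(E)=\int_Ew$, and $L^p_w(\Omega)$,
$W^{2m,p}_w(\Omega)$ for the Lebesgue and Sobolev spaces of the measure
$w\,dx$. The Muckenhoupt class $A_p$, $1<p<\infty$, is defined by
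$$
\sup_B\left(\frac1{|B|}\int_Bw\right)
\left(\frac1{|B|}\int_Bw^{-\frac1{p-1}}\right)^{p-1}<\infty,
$$
where $B$ ranges over all balls. We are concerned with the estimate
\begin{equation}
\label{weighted}
\|u\|_{W^{2m,p}_w(\Omega)}\le C\|f\|_{L^p_w(\Omega)},\qquad w\in A_p .
\end{equation}

Dur\'an, Sanmartino and Toschi proved \eqref{weighted} for the Dirichlet
problem for $-\Delta$ and its powers \cite{DST1,DST2}. Cejas and Dur\'an
\cite[Theorem 2.4]{CD} simplified the proof and extended it to general
problems. Besides \eqref{unweighted}, their argument rests on two
substantial results. One is Krasovskii's construction of the Green
function, with pointwise and H\"older bounds for its derivatives up to the
boundary \cite{K}; see also the companion paper \cite{K0}. The other is a
variant of a Fefferman--Stein inequality for cubes contained in $\Omega$,
which comes from the decomposition technique for John domains of
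\cite{DRS}. A sparse domination approach to inequalities of the latter
kind is given in \cite{KV}. Weighted estimates can also be obtained by
freezing coefficients and proving mean oscillation bounds for model
problems. This is done, for rough coefficients, in \cite{DK} for particular
boundary conditions, and in \cite{DG} for parabolic problems with general
boundary conditions and weights in time.

We keep the plan of \cite{CD}, which is to bound the mean oscillation of
$D^\gamma u$ by a maximal function of $f$, but we need neither of the two
results. The Green function is replaced by the following observation.
Away from a point $x$, the datum is a sum of $n$ functions of the form
$(y_i-x_i)^ng(y)$. Each factor $y_i-x_i$ either passes through the solution
operator, and is then small near $x$, or produces a commutator, which gains
a derivative. To make this precise we need only the Leibniz rule, the
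Sobolev embedding and the theorem of \cite{ADN} that lies behind
\eqref{unweighted}, used with one more derivative and with boundary data.
The resulting bound holds also on balls that cross $\partial\Omega$, so
that Vitali's covering lemma suffices to finish. Derivatives of all orders
$|\gamma|\le2m$ are treated at once.

The tools are classical. That commutators with coordinates lower the order
of an operator is the basis of Beals' characterization of
pseudodifferential operators \cite{B}, and generating commutators by
conjugation with exponentials is a device of \cite{CRW}. We have not seen
them used to prove \eqref{weighted}. The necessary condition on $w$
obtained in \cite[Section 3]{CD} is a separate result, which we do not
discuss.

\section{Weighted a priori estimates}

We study the problem
\begin{equation}
\label{problem}
\begin{aligned}
\cL u&:=\sum_{|\alpha|\le2m}a_\alpha D^\alpha u=f &&\mbox{in }\Omega,\\
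\cB_ju&:=\sum_{|\alpha|\le m_j}b_{j\alpha}D^\alpha u=0
&&\mbox{on }\partial\Omega,\quad 1\le j\le m,
\end{aligned}
\end{equation}
with $m_j\le2m-1$, under the ellipticity and complementing conditions of
\cite{ADN}. (These require $m$ boundary operators; the range
$1\le j\le m-1$ in \cite{CD} is a misprint.) We assume that
\begin{equation}
\label{smooth}
a_\alpha\in C^1(\overline\Omega),\qquad
b_{j\alpha}\in C^{2m+1-m_j}(\partial\Omega),\qquad
\partial\Omega\in C^{2m+1},
\end{equation}
and we extend the $b_{j\alpha}$ to $\overline\Omega$ with the same
smoothness. In \cite{CD} the coefficients are of class $C^{\ell_1+1}$ and
the boundary is of class $C^{\ell_1+2m+1}$, with
$\ell_1\ge\frac32\max_j(2m-m_j)$, so \eqref{smooth} holds there.

We write $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ for the norms of $L^q(\Omega)$
and $W^{k,q}(\Omega)$. The following unweighted theorem is the only result
on elliptic equations that we use.

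\begin{teo}
\label{adn}
Let $1<q<\infty$, $\sigma\in\{0,1\}$ and $v\in W^{2m,q}(\Omega)$. Suppose
that $\cL v\in W^{\sigma,q}(\Omega)$ and that $\cB_jv=\varphi_j$ on
$\partial\Omega$, where $\varphi_j\in W^{2m+\sigma-m_j,q}(\Omega)$. Then
$v\in W^{2m+\sigma,q}(\Omega)$ and
$$
\|v\|_{2m+\sigma,q}\le C\Big(\|\cL v\|_{\sigma,q}
+\sum_j\|\varphi_j\|_{2m+\sigma-m_j,q}+\|v\|_q\Big).
$$
\end{teo}

\begin{proof}
This is \cite[Theorem 15.2]{ADN}; see also \cite[Theorem 10.5]{ADN2}.
\end{proof}

The problem is assumed to be well posed: for $1<q<\infty$ and
$f\in L^q(\Omega)$ it has exactly one solution $u=Sf$ in
$W^{2m,q}(\Omega)$. This assumption is tacit in \cite{CD}, and the Neumann
problem for $\Delta$ shows that it cannot be omitted. By the closed graph
theorem, $S$ satisfies \eqref{unweighted}.

\begin{obs}
It is enough to assume that there is exactly one solution in
$C^{2m}(\overline\Omega)$ for each $f\in C_0^\infty(\Omega)$. Indeed,
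repeated use of Theorem \ref{adn} and the Sobolev embedding shows that a
$W^{2m,q}$ solution with $f=0$ lies in $C^{2m}(\overline\Omega)$, and hence
vanishes. The usual compactness argument then removes the term $\|v\|_q$
from the estimate with $\sigma=0$, and existence for $f\in L^q(\Omega)$
follows by density.
\end{obs}

Let $\M$ be the Hardy--Littlewood maximal operator and
$\M_sf=(\M|f|^s)^{1/s}$, with $f$ extended by zero outside $\Omega$.
We need three textbook properties of a weight $w\in A_p$
\cite[Chapter 7]{D}: the operator $\M$ is bounded on $L^p_w(\R^n)$;
$w\in A_{p/s}$ for all $s>1$ close to $1$; and there is $\delta>0$ such
that, for every ball $B$ and every measurable $E\subset B$,
\begin{equation}
\label{ainfty}
\frac1C\left(\frac{|E|}{|B|}\right)^p\le\frac{w(E)}{w(B)}
\le C\left(\frac{|E|}{|B|}\right)^\delta .
\end{equation}

Fix $|\gamma|\le2m$ and put $T=D^\gamma S$. Fix also $1<s<\frac n{n-1}$,
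and define $\theta\in(0,1)$ and $s=q_0<q_1<\dots<q_{n-1}<\infty$ by
$$
\theta=n-\frac ns,\qquad \frac n{q_k}=\frac ns-k .
$$
With these exponents the embeddings of Sobolev and Morrey read
\begin{equation}
\label{sobolev}
W^{1,q_{k-1}}(\Omega)\subset L^{q_k}(\Omega)\quad(1\le k<n),
\qquad
W^{1,q_{n-1}}(\Omega)\subset C^\theta(\overline\Omega).
\end{equation}
In the next two lemmas the constants depend only on $s$ and on
$\cL,\cB_j,\Omega$. The first one takes the place of the Green function
estimates.

\begin{lem}
\label{commutator}
Let $x\in\Omega$, $1\le i\le n$ and $t(y)=y_i-x_i$. For every
$g\in L^s(\Omega)$ we can write
$$
T(t^ng)=\sum_{k=0}^nt^{n-k}h_k,\qquad\mbox{with}\qquad
\sum_{k=0}^{n-1}\|h_k\|_{q_k}+\|h_n\|_{C^\theta(\overline\Omega)}
\le C\|g\|_s .
$$
\end{lem}

\begin{proof}
Define $v_k$ by the following identity of formal power series in $z$:
$$
e^{-zt}S(e^{zt}g)=\sum_{k\ge0}z^kv_k .
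$$
Thus $v_0=Sg$, $v_1=S(tg)-tSg$, and each $v_k$ is a finite linear
combination of functions $t^aS(t^bg)$. By \eqref{unweighted},
\begin{equation}
\label{start}
\|v_k\|_{2m,s}\le C\|g\|_s,\qquad 0\le k\le n .
\end{equation}

Let $P$ be one of the operators $\cL$, $\cB_j$, $D^\gamma$, and let $\mu$ be
its order. Conjugation by $e^{zt}$ replaces $D_i$ by $D_i+z$. Hence
$e^{-zt}Pe^{zt}=P+\sum_{l=1}^{\mu}z^lP_l$, where $P_l$ has order at most
$\mu-l$ and, by \eqref{smooth}, coefficients in
$C^{2m+1-\mu}(\overline\Omega)$. Therefore
\begin{equation}
\label{series}
e^{-zt}PS(e^{zt}g)=\sum_{k\ge0}z^k\big(Pv_k+R_k(P)\big),
\qquad R_k(P):=\sum_{l=1}^{\min(k,\mu)}P_lv_{k-l}.
\end{equation}
The left-hand side equals $g$ if $P=\cL$, and vanishes on $\partial\Omega$
if $P=\cB_j$. So, for $k\ge1$,
\begin{equation}
\label{recursion}
\cL v_k=-R_k(\cL)\ \mbox{ in }\Omega,\qquad
\cB_jv_k=-R_k(\cB_j)\ \mbox{ on }\partial\Omega .
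\end{equation}

We prove by induction on $k=1,\dots,n$ that
\begin{equation}
\label{gain}
\|R_k(P)\|_{2m+1-\mu,\,q_{k-1}}\le C\|g\|_s,\qquad
\|v_k\|_{2m+1,\,q_{k-1}}\le C\|g\|_s .
\end{equation}
For $1\le l\le\min(k,\mu)$ we have
$$
\|P_lv_{k-l}\|_{2m+1-\mu,\,q_{k-1}}
\le C\|v_{k-l}\|_{2m+1-l,\,q_{k-1}}
\le C\|v_{k-l}\|_{2m,\,q_{k-l}}\le C\|g\|_s .
$$
The second inequality is \eqref{sobolev} applied $l-1$ times. The third is
\eqref{start} if $l=k$, and follows from the induction hypothesis and
\eqref{sobolev} if $l<k$. This proves the first half of \eqref{gain}, which
bounds the data in \eqref{recursion} for every exponent $q\le q_{k-1}$.
Starting from \eqref{start}, apply Theorem \ref{adn} with $\sigma=1$ to
$v_k$ for $q=q_0,\dots,q_{k-1}$ in turn. By \eqref{sobolev}, each step
provides the $W^{2m,q}$ bound needed for the next one, and the last step
gives the second half of \eqref{gain}.

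Finally, take $P=D^\gamma$ in \eqref{series}, multiply by $e^{zt}$ and
compare the coefficients of $z^n$. We obtain the required identity with
$$
h_k=\frac{n!}{(n-k)!}\big(D^\gamma v_k+R_k(D^\gamma)\big).
$$
Here $h_0=Tg$ is bounded by \eqref{unweighted}. For $k\ge1$, \eqref{gain}
gives $\|h_k\|_{1,q_{k-1}}\le C\|g\|_s$, and we conclude by
\eqref{sobolev}.
\end{proof}

We deduce a mean oscillation bound of the kind proved for singular
integrals in \cite{CoF}. It corresponds to \cite[Lemma 2.2]{CD}, but the
ball need not be contained in $\Omega$.

\begin{lem}
\label{oscillation}
Let $f\in L^s(\Omega)$, $x\in\Omega$ and $B=B(x,r)$ with $r>0$. There is a
number $c$ such that
$$
\frac1{|B|}\int_{B\cap\Omega}|Tf-c|\le C\,\M_sf(x).
$$
\end{lem}

\begin{proof}
Put $t_i(y)=y_i-x_i$. Split $\Omega\setminus B$ into disjoint measurable
sets $\Omega_1,\dots,\Omega_n$ with $|t_i(y)|\ge|y-x|/\sqrt n$ on
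$\Omega_i$. Then
$$
f=f\chi_B+\sum_{i=1}^nt_i^ng_i,\qquad g_i:=t_i^{-n}f\chi_{\Omega_i},
$$
and it suffices to treat each summand. By H\"older's inequality and
\eqref{unweighted},
$$
\frac1{|B|}\int_{B\cap\Omega}|T(f\chi_B)|
\le C|B|^{-1/s}\|f\chi_B\|_s\le C\,\M_sf(x).
$$
Next, apply Lemma \ref{commutator} to $g_i$. Since $|t_i|\le r$ on $B$ and
$n-k-n/q_k=\theta$, H\"older's inequality gives
$$
\frac1{|B|}\int_{B\cap\Omega}|T(t_i^ng_i)-h_n(x)|
\le\sum_{k=0}^{n-1}\frac{r^{n-k}}{|B|^{1/q_k}}\|h_k\|_{q_k}
+r^\theta\|h_n\|_{C^\theta}
\le Cr^\theta\|g_i\|_s .
$$
The right-hand side is at most $C\,\M_sf(x)$ because, summing over dyadic
annuli,
\[
\|g_i\|_s^s\le C\int_{\Omega\setminus B}\frac{|f(y)|^s}{|y-x|^{ns}}\,dy
\le C\sum_{l\ge0}(2^lr)^{n-ns}\,\M_sf(x)^s
\le Cr^{-s\theta}\M_sf(x)^s. \qedhere
\]
\end{proof}

The last lemma is a known form of the Fefferman--Stein inequality
\cite{FS}; compare \cite[Theorem 2.3]{DK}. We include a direct proof. It is
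a good-$\lambda$ argument as in \cite{CF}, with balls chosen by density as
in the covering lemma of Krylov and Safonov \cite{KS}.

\begin{lem}
\label{covering}
Let $w\in A_p$, $h\in L^1(\Omega)$, and let $F\ge0$ be measurable. Suppose
that for every $x\in\Omega$ and every ball $B$ centered at $x$ there is a
number $c$ such that
$$
\frac1{|B|}\int_{B\cap\Omega}|h-c|\le F(x),
\qquad\mbox{and that}\qquad
\frac1{|\Omega|}\int_\Omega|h|\le F(x).
$$
Then $\|h\|_{L^p_w(\Omega)}\le C\|F\|_{L^p_w(\Omega)}$, with $C$ depending
only on $\Omega$, $p$ and $w$.
\end{lem}

\begin{proof}
Let $d$ be the diameter of $\Omega$. As $\partial\Omega$ is Lipschitz, there
is $\kappa\in(0,\frac12)$ such that $|B\cap\Omega|\ge2\kappa|5B|$ for all
balls $B$ with center in $\Omega$ and radius at most $d$. Let
$0<\varepsilon<\kappa$, $\lambda>0$ and
$E_\lambda=\{y\in\Omega:|h(y)|>\lambda\}$.

Let $x\in\Omega$ be a density point of $E_\lambda$ with
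$F(x)\le\varepsilon\lambda$. The ratio
$|E_\lambda\cap B(x,r)|/|\Omega\cap B(x,r)|$ is continuous in $r$ and tends
to $1$ as $r\to0$. At $r=d$ it equals
$|E_\lambda|/|\Omega|\le\varepsilon$. Hence it equals $\frac12$ for some
ball $B=B(x,r)$ with $r<d$, and then both $B\cap E_\lambda$ and
$(B\cap\Omega)\setminus E_\lambda$ have measure at least $\kappa|5B|$.

Let $c$ be the number associated with $5B$. The set
$Z=\{y\in5B\cap\Omega:|h(y)-c|>\lambda\}$ has measure at most
$\varepsilon|5B|$, so it misses some point of
$(B\cap\Omega)\setminus E_\lambda$. It follows that $|c|\le2\lambda$, and
so $E_{3\lambda}\cap5B\subset Z$. By \eqref{ainfty},
$$
w(E_{3\lambda}\cap5B)\le C\varepsilon^\delta w(5B)
\le C\varepsilon^\delta w(E_\lambda\cap B).
$$
By Vitali's lemma we can choose countably many disjoint balls $B$ of this
kind such that the balls $5B$ cover almost all of
$E_\lambda\cap\{F\le\varepsilon\lambda\}$. Summing over them,
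$$
w(E_{3\lambda})\le C\varepsilon^\delta w(E_\lambda)
+w(\{F>\varepsilon\lambda\}).
$$
The quantity $I_N=\int_0^Np\lambda^{p-1}w(E_\lambda)\,d\lambda$ is finite
because $w(\Omega)<\infty$, and integration in $\lambda$ gives
$$
3^{-p}I_N\le3^{-p}I_{3N}\le C\varepsilon^\delta I_N
+\varepsilon^{-p}\|F\|^p_{L^p_w(\Omega)} .
$$
Choose $\varepsilon$ with $C\varepsilon^\delta\le3^{-p}/2$ and let
$N\to\infty$.
\end{proof}

The main result now follows.

\begin{teo}
\label{main}
Let \eqref{problem} be a well-posed elliptic problem satisfying
\eqref{smooth}, and let $1<p<\infty$ and $w\in A_p$. For every
$f\in L^p_w(\Omega)$ the problem has a unique solution
$u\in W^{2m,p}_w(\Omega)$, and
$$
\|u\|_{W^{2m,p}_w(\Omega)}\le C\|f\|_{L^p_w(\Omega)},
$$
where $C$ depends only on $\cL$, $\cB_j$, $\Omega$, $n$, $p$ and $w$.
\end{teo}

\begin{proof}
Choose $1<s<\min\{p,\frac n{n-1}\}$ with $w\in A_{p/s}$. Then
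$w^{-s/(p-s)}$ is integrable on $\Omega$, so
$L^p_w(\Omega)\subset L^s(\Omega)$ by H\"older's inequality. Thus $u=Sf$ is
defined, and any solution in $W^{2m,p}_w(\Omega)$ coincides with it.

Let $|\gamma|\le2m$. By \eqref{unweighted} and the boundedness of $\Omega$,
$$
\frac1{|\Omega|}\int_\Omega|D^\gamma u|\le C\|f\|_s\le C\,\M_sf(x),
\qquad x\in\Omega .
$$
Together with Lemma \ref{oscillation}, this shows that Lemma
\ref{covering} applies to $h=D^\gamma u$ and $F=C\,\M_sf$. Since $\M$ is
bounded on $L^{p/s}_w(\R^n)$,
\[
\|D^\gamma u\|_{L^p_w(\Omega)}\le C\|\M_sf\|_{L^p_w(\Omega)}
\le C\|f\|_{L^p_w(\Omega)}. \qedhere
\]
\end{proof}

\end{document}
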